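# Relaxation rate of the Kuramoto model on arbitrary annealed networks and anomalous critical slowing down on growing scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear relaxation of the Kuramoto model on annealed networks with arbitrary correlations and a general symmetric unimodal analytic distribution of natural frequencies. We prove that the slow modes never oscillate. Near the critical coupling $K_c$, the relaxation rate is proportional to a static spectral gap, with an error bound that does not depend on the network. It follows that the rate vanishes at least linearly in $|K-K_c|$. For uncorrelated scale-free networks we find the exact amplitude of the known linear law. For networks grown by preferential attachment this law fails at every degree exponent $\gamma>3$. Above $K_c$ the rate vanishes as $(K-K_c)^{3/2}$, with an amplitude that we obtain explicitly, and the susceptibility stays finite although the relaxation time diverges.

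## I. Introduction

Close to the onset of synchronization, a population of coupled oscillators recovers from perturbations very slowly. The standard setting for this critical slowing down is the Kuramoto model [1],

$$\dot\theta_i=\omega_i+K\sum_{j=1}^N a_{ij}\sin(\theta_j-\theta_i),\tag{1}$$

where $a_{ij}$ is the adjacency matrix and the natural frequencies are drawn from a density $g(\omega)$. We ask how the relaxation rate $\tau_r^{-1}$ depends on the network when $\varepsilon=(K-K_c)/K_c$ is small.

For all-to-all coupling, the decay of the order parameter below $K_c$ was explained in Ref. [2]. The spectrum and stability of the partially locked state were established in Refs. [3,4]. On networks, Restrepo and Ott [5] extended the Ott-Antonsen method [6] to degree correlations. Chiba and Medvedev [7] analyzed the incoherent state and its bifurcation for graph limits described by a compact operator.

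The closest work is that of Yoon, Sorbaro Sindaci, Goltsev, and Mendes [8], who considered uncorrelated annealed networks with degree distribution $P(q)\propto q^{-\gamma}$. They found $\tau_r^{-1}\propto|\varepsilon|$ and a susceptibility $\chi\propto\tau_r$ on both sides of the transition for all $\gamma>3$. Above $K_c$ their rate was obtained for Lorentzian frequencies. This leaves open whether the linear law survives correlations in the network, and what replaces it if it does not.

In this paper we first treat all annealed networks with $K_c>0$ and reduce the dynamical problem to a static self-adjoint one (Theorem 1). We then solve the static problem for preferential attachment (Theorem 2) and obtain

$$\tau_r^{-1}\simeq\frac{2(\gamma-3)}{\pi(\gamma-1)\tau_0}\,\varepsilon^{3/2},\qquad\varepsilon\to0^+,\tag{2}$$

where $\tau_0$ depends only on $g$. Two networks with identical degrees can therefore have different relaxation exponents. The relation $\chi\propto\tau_r$ fails as well (Theorem 3).

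Our results on growing networks have precedents in other models. Infinite-order transitions are known there for percolation [9] and for the Ising model [10,11]. For the Ising model with uniform attachment, Bauer, Coulomb, and Dorogovtsev [11] reduced the steady state to a differential equation in the logarithm of the birth time and found a threefold jump of the susceptibility. We use the same change of variable. A relaxation exponent $3/2$ was obtained by Derrida and Simon [12] for a branching random walk with an absorbing wall, from an assumed shape of the solution. Our derivation needs no such assumption.

Below, $\simeq$ means that a ratio tends to 1, and $\asymp$ that it lies between two positive constants. The positive constants $c$ and $C$ may change from line to line.

## II. Annealed network approximation

We label nodes by $x=i/N$, replace $a_{ij}$ by its mean $W(i/N,j/N)/N$, and let $N\to\infty$. The kernel $W$ is symmetric and nonnegative. It is also connected: it does not vanish on $S\times S^c$ for any set $S$ of measure strictly between 0 and 1. We assume that it defines a bounded operator on $L^2(0,1)$, with norm $\Lambda$. We do not assume that this operator is compact or positive definite.

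An uncorrelated network with degrees $q(x)$ has $W=q(x)q(y)/\langle q\rangle$.

In a growing network, each new node sends $m$ links to older nodes, chosen with probability proportional to $q_i+m(\gamma-3)$ [13]. In the continuum approach this weight equals $m(\gamma-2)(j/i)^b$ at time $j$, where $b=1/(\gamma-1)$. The annealed kernel is therefore

$$W(x,y)=m(1-b)\,\min(x,y)^{-b}\max(x,y)^{b-1}.\tag{3}$$

We take $3<\gamma\le\infty$, where $\gamma=\infty$ is uniform attachment, and put

$$\mu=\frac12-b=\frac{\gamma-3}{2(\gamma-1)}.$$

The density $g$ is even and strictly decreasing for $\omega>0$, with $g''(0)<0$. It is analytic in a strip $|\mathrm{Im}\,\omega|\le2\sigma$, where $|g|\le C/(1+|\omega|^2)$. Gaussian and Lorentzian densities satisfy these conditions.

## III. Dynamical approach

Let $\alpha(\omega,x,t)$ be the mean of $e^{i\theta}$ over oscillators with given $\omega$ and $x$, and let $T=KW$. In a uniform field $h$, the Ott-Antonsen equations [5,6] read

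$$\dot\alpha=i\omega\alpha+\tfrac12(H-H^*\alpha^2),\qquad H=T\!\int g\,\alpha\,d\omega+h.\tag{4}$$

We put $h=0$ until Sec. VI.

### A. Steady states

Write $p=-i\omega$ and $\rho=\sqrt{p^2+H^2}$, with $\mathrm{Re}\,\rho>0$ for $\mathrm{Im}\,\omega>0$. For a constant local field $H\ge0$, the steady solution is $\alpha_0=H/(\rho+p)$. Its frequency average is

$$f(H)=H\int_{-1}^1g(Hy)\sqrt{1-y^2}\,dy,\qquad f'(H)=\int_{-1}^1\frac{g(Hy)\,y^2\,dy}{\sqrt{1-y^2}}.$$

With $f_0=\pi g(0)/2$, we define

$$f'(H)=f_0[1-U_\parallel(H)],\qquad f(H)/H=f_0[1-U_\perp(H)].$$

Both functions $U$ increase strictly from 0 to 1, and

$$U_\parallel-U_\perp=HU_\perp'\ge0,\qquad U_\parallel\asymp U_\perp\asymp\min(H^2,1).\tag{5}$$

The steady field $H(x)$ and the order parameter $r$ obey

$$H=Tf(H),\qquad r=\int_0^1f(H)\,dx.\tag{6}$$

The critical coupling is $K_c=1/(f_0\Lambda)$, so that $\|T\|=(1+\varepsilon)/f_0$. For $K\le K_c$ the only solution is $H=0$. For $K>K_c$ there is a unique positive solution (Appendix A). We study relaxation to these states.

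In both cases,

$$|\langle v,Tv\rangle|\le\int\frac{|v|^2\,dx}{f_0(1-U_\perp)}.\tag{7}$$

For $K\le K_c$ this is the norm bound. For $K>K_c$ it follows from Eq. (6) and the inequality $2|v(x)v(y)|\le|v(x)|^2f_y/f_x+|v(y)|^2f_x/f_y$, where $f_x=f(H(x))$.

### B. Linear response

For a perturbation $\delta H=X+iY$, Eq. (4) gives

$$\delta\dot\alpha=-\rho\,\delta\alpha+\frac{pX+i\rho Y}{\rho+p}.$$

Since $g$ is even, the amplitude $X$ and the phase $Y$ decouple. Their Laplace transforms satisfy

$$[1-TA_\parallel(s,H)]X=TI_\parallel,\qquad[1-TA_\perp(s,H)]Y=TI_\perp,\tag{8}$$

where $A_\parallel$ and $A_\perp$ act by multiplication:

$$A_\parallel=\int\frac{p\,g\,d\omega}{(\rho+p)(s+\rho)},\qquad A_\perp=\int\frac{\rho\,g\,d\omega}{(\rho+p)(s+\rho)}.\tag{9}$$

The terms $I$ contain the initial perturbation. They are analytic for $\mathrm{Re}\,s>-\sigma$ if that perturbation is bounded and analytic for $\mathrm{Im}\,\omega>0$. We drop the subscripts in statements that hold for both sectors. Define

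$$\tau_0=\frac1{f_0}\int_0^\infty\frac{g(0)-g(\omega)}{\omega^2}\,d\omega.$$

This equals 1 for the Lorentzian of unit width and $\sqrt{2/\pi}$ for the standard Gaussian. The following lemma is proved in Appendix B.

**Lemma 1.** (i) $A$ continues analytically to $\mathrm{Re}\,s>-\sigma$, is real for real $s$, and $A(0,H)=f_0(1-U)$. For $\mathrm{Re}\,s\ge-\sigma/2$ and $H\ge0$, the functions $A$, $\partial_sA$, $\partial_s^2A$ are bounded and continuous, and $A\to0$ as $|s|+H\to\infty$.

(ii) For real $|s|\le\sigma/2$, uniformly in $H$,

$$A(s,H)=(1-s\tau_0)A(0,H)+O\big(s^2+|s|U(H)\big).$$

(iii) The function $D(s,H)=-\mathrm{Im}\,A/\mathrm{Im}\,s$, extended as $-\partial_sA$ to real $s$, is positive for $\mathrm{Re}\,s\ge0$.

We call $s$ a *resonance* if one of the operators in Eq. (8) is not invertible in $L^2$. For $K>K_c$, a global rotation of phases gives a resonance at $s=0$ in the phase sector, which we discard. The relaxation rate is $\tau_r^{-1}=-\sup\mathrm{Re}\,s$, taken over the remaining resonances. For uncorrelated networks, the amplitude resonances are the poles used in Ref. [8].

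## IV. Relaxation dynamics

Put $A_0=A(0,H)$ and consider, in each sector, the self-adjoint operator

$$M=A_0^{1/2}TA_0^{1/2}.$$

By Eqs. (5) and (7), $\|M\|\le1$. Let $\delta_\parallel$ be the bottom of the spectrum of $1-M_\parallel$.

For $K<K_c$ the sectors coincide, and we put $\delta=\delta_\parallel=|\varepsilon|$. For $K>K_c$, the operator $1-M_\perp$ annihilates $A_0^{1/2}H$. We denote its second min-max value by $\delta_\perp$ and put $\delta=\min(\delta_\parallel,\delta_\perp)$.

**Theorem 1.** (a) At any coupling, no resonance has $\mathrm{Re}\,s>0$, and all resonances with $\mathrm{Re}\,s>-\sigma_1$ are real. Here $\sigma_1>0$ depends only on $g$ and on an upper bound for $K/K_c$.

(b) For small $\varepsilon\ne0$, both $\delta_\parallel$ and $\tau_r^{-1}$ are at most $C|\varepsilon|$. Moreover,

$$\tau_r^{-1}=\frac{\delta}{\tau_0}\,[1+O(\varepsilon)],\tag{10}$$

provided that $\delta_\perp>0$ when $K>K_c$. The constants and the allowed range of $\varepsilon$ depend only on $g$.

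### A. Absence of slow oscillations

We prove part (a). Let $s$ be a resonance with $\mathrm{Re}\,s\ge-\sigma/2$. There are unit vectors $\psi_n$ with $\psi_n-TA\psi_n\to0$. Indeed, if only the adjoint is known to have approximate null vectors $v_n$, we normalize the complex conjugates of $Tv_n$.

Choose $R$ such that $\|T\||A|\le1/2$ whenever $|s|+H>R$. Then $|s|\le R$, and

$$1\le\|T\|\sup|A|\,\|\psi_n1_{H\le R}\|+\tfrac12+o(1).$$

Thus a fixed fraction $\vartheta>0$ of $\|\psi_n\|^2$ lies on the set $H\le R$.

Suppose that $s$ is not real. Since $\langle A\psi_n,TA\psi_n\rangle$ is real, we have $\int D|\psi_n|^2dx\to0$. By Lemma 1(iii), $D\ge2d>0$ on the compact set $\mathrm{Re}\,s\ge0$, $|s|\le R$, $H\le R$. By Lemma 1(i), $D$ is Lipschitz in $s$, uniformly in $H$. Hence, for small $\sigma_1$ and $\mathrm{Re}\,s>-\sigma_1$, we have $D\ge d$ for $H\le R$ and $D\ge-d\vartheta/2$ for all $H$. This gives $\int D|\psi_n|^2dx\ge d\vartheta/2$, a contradiction.

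Suppose that $s>0$. Lemma 1 gives $0<A(s,H)<A_\perp(0,H)$. Applying Eq. (7) to $v=A\psi_n$, we get

$$\int A\Big[1-\frac{A}{A_\perp(0,H)}\Big]|\psi_n|^2dx\to0.$$

The weight is positive and is bounded away from zero for $H\le R$. This is again a contradiction. ∎

### B. Relaxation rate near the critical coupling

We prove part (b), starting with the bound on $\delta_\parallel$ for $\varepsilon>0$. Equation (6) gives $\|H\|\le(1+\varepsilon)\|(1-U_\perp)H\|$. Therefore $\int U_\perp H^2dx\le2\varepsilon\|H\|^2$, and by Eq. (5),

$$\int U_\parallel H^2dx\le C\varepsilon\|H\|^2.$$

Take the trial vector $v=\sqrt{f'(H)}\,H$ and put $w=f-Hf'$, so that $0\le w\le f_0HU_\parallel$. Using $Tf=H$, we find

$$\langle v,(1-M_\parallel)v\rangle=\langle w,H\rangle-\langle w,Tw\rangle\le C\varepsilon\|H\|^2.$$

Since $\|v\|^2\ge f_0(1-C\varepsilon)\|H\|^2$, this proves $\delta_\parallel\le C\varepsilon$.

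By part (a), it remains to locate the small real resonances. For such $s$, put $E=A(s,H)-A_0$, which is $O(s)$. The operator

$$T_E=(1-TE)^{-1}T=T+TET+O(s^2)$$

is self-adjoint, and $1-TA=(1-TE)(1-T_EA_0)$. Hence $s$ is a resonance exactly when zero belongs to the spectrum of

$$Q(s)=1-A_0^{1/2}T_EA_0^{1/2}=1-M-J^*EJ+O(s^2),\qquad J=TA_0^{1/2}.$$

We have $J^*A_0J=M^2$ and

$$f_0J^*UJ=f_0J^*J-M^2\le(1+\varepsilon)^2-M^2.$$

Also $0\le1-M^2\le2(1-M)$. Lemma 1(ii) now gives the operator inequalities

$$\pm\big[Q(s)-(1-M)-s\tau_0\big]\le C|s|\big(|s|+|\varepsilon|+1-M\big).$$

The min-max values $\lambda_1(s)\le\lambda_2(s)$ of $Q(s)$ are continuous and belong to its spectrum. They therefore satisfy

$$|\lambda_n(s)-\lambda_n(0)-s\tau_0|\le C|s|\big(|s|+|\varepsilon|+\lambda_n(0)\big).\tag{11}$$

In the amplitude sector, $\lambda_1(0)=\delta_\parallel\le C|\varepsilon|$. By Eq. (11), $\lambda_1$ has a zero at $s=-(\delta_\parallel/\tau_0)[1+O(\varepsilon)]$ and is positive to the right of this range. This proves $\tau_r^{-1}\le C|\varepsilon|$, and it proves Eq. (10) below $K_c$.

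In the phase sector above $K_c$, $\lambda_1(0)=0$, so $\lambda_1(s)<0$ for small $s<0$. There is thus no resonance while $\lambda_2(s)>0$, and there is one when $\lambda_2(s)=0$. Since $\lambda_2(0)=\delta_\perp$, Eq. (11) shows that $\lambda_2(s)>0$ for $|s|<(1-C\varepsilon)\delta/\tau_0$. If $\delta=\delta_\perp$, it also gives a zero with $|s|\le(1+C\varepsilon)\delta/\tau_0$. The two sectors together yield Eq. (10). ∎

### C. Uncorrelated networks

Here $H=yq$, where the constant $y$ tends to zero with $\varepsilon>0$. The operators $M$ have rank one, so $\delta_\perp=1$. Equation (6) reads $\langle q^2U_\perp\rangle/\langle q^2\rangle=\varepsilon/(1+\varepsilon)$, and Eq. (5) gives

$$\delta_\parallel=\varepsilon\,\frac{\langle q^2HU_\perp'(H)\rangle}{\langle q^2U_\perp(H)\rangle}.$$

Let $P(q)\simeq Cq^{-\gamma}$. For $\gamma\ge5$ both averages are dominated by $H\ll1$, logarithmically so at $\gamma=5$, and their ratio tends to 2. For $3<\gamma<5$, the ratio tends to

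$$\int_0^\infty H^{3-\gamma}U_\perp'\,dH\Big/\int_0^\infty H^{2-\gamma}U_\perp\,dH=\gamma-3,$$

by integration by parts. Hence

$$\tau_r^{-1}\simeq\min(2,\gamma-3)\,\varepsilon/\tau_0.\tag{12}$$

This extends the law of Ref. [8] to all our densities $g$ and fixes its amplitude.

## V. Relaxation rate in growing networks

**Theorem 2.** For the kernel (3), $K_c=\mu/[2m(1-b)f_0]$. As $\varepsilon\to0$,

$$\tau_r^{-1}\simeq\begin{cases}|\varepsilon|/\tau_0,&K<K_c,\\[2pt] 4\mu\,\varepsilon^{3/2}/(\pi\tau_0),&K>K_c.\end{cases}\tag{13}$$

Above $K_c$, the order parameter satisfies $r\asymp\exp[-\pi/(2\mu\sqrt\varepsilon)]$.

In this section and the next, constants may depend on $g$ and $\gamma$.

### A. Reduction to a potential well

Put $x=e^{-u}$. The unitary map $v(x)\mapsto e^{-u/2}v(e^{-u})$ turns $W$ into the kernel $m(1-b)e^{-\mu|u-u'|}$ on $L^2(0,\infty)$. The kernel $e^{-\mu|u-u'|}/(2\mu)$ is the inverse of $\mu^2-\partial_u^2$ with the boundary condition

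$$\phi'(0)=\mu\phi(0).\tag{14}$$

With this condition, the spectrum of $-\partial_u^2$ is $[0,\infty)$. Thus $\Lambda=2m(1-b)/\mu$, which gives $K_c$, and

$$f_0T=\kappa^2(\mu^2-\partial_u^2)^{-1},\qquad\kappa^2=\mu^2(1+\varepsilon).$$

The case $K<K_c$ follows from Theorem 1. For $K>K_c$, put $k=\mu\sqrt\varepsilon$ and regard $H$ as a function of $u$. By Eq. (6), $\Phi=e^{-u/2}H$ is a positive square-integrable solution of

$$-\Phi''+\kappa^2U_\perp(H)\Phi=k^2\Phi\tag{15}$$

that obeys Eq. (14). Differentiation of the integral equation gives

$$\mu\Phi+\Phi'=\kappa^2\int_u^\infty e^{-\mu(u'-u)}(1-U_\perp)\Phi\,du',$$

and similarly $\mu\Phi-\Phi'\ge0$. Hence $|\Phi'|\le\mu\Phi$ and $0\le H'/H\le1$.

We have $H'/H=b+(\mu\Phi+\Phi')/\Phi$. Keeping only $u\le u'\le u+1$ in the integral shows that $H'/H\ge c(R)>0$ wherever $H\le R$. In particular, $H\to\infty$ as $u\to\infty$.

Let $L$ be the first point at which $H\ge1$. Then $H(u)\le e^{-c(L-u)}$ for $u<L$. By Eq. (5), both $U_\perp(H)$ and $U_\parallel(H)$ are wells of width $L$ in the sense of the next lemma, which is proved in Appendix C.

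**Lemma 2.** Let $V\ge0$ be bounded, with $V\le Ce^{-c(L-u)}$ for $u<L$ and $V\ge c$ for $u\ge L$. Consider $-\partial_u^2+V$ with the condition (14). As $L\to\infty$, the following hold.

(i) The lowest eigenvalue is $\lambda^2=\pi^2/L^2+O(L^{-3})$. The second min-max value is at least $4\pi^2/L^2-O(L^{-3})$.

(ii) The normalized positive ground state $\phi$ satisfies $\int V\phi^2=O(L^{-3})$ and $\|\phi-\phi_L\|\to0$, where $\phi_L=\sqrt{2/L}\,\sin(\pi u/L)\,1_{u\le L}$.

(iii) On $[0,L/2]$, we have $\phi(u)/\phi(0)=\cos\lambda u+(\mu/\lambda)\sin\lambda u+O(e^{-c'L})$ for some $c'>0$. This relation may be differentiated once. Also, $\phi(0)^2\simeq2\pi^2/(\mu^2L^3)$.

For bounded $L$, the spectrum of $-\partial_u^2+c1_{u\ge L}$ is bounded away from zero. Therefore $k\to0$ forces $L\to\infty$. Since $\Phi$ is positive, it is the ground state of Eq. (15), and Lemma 2(i) gives

$$L=\pi/k+O(1).\tag{16}$$

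### B. The two gaps

The operators $M$ are compact, because $A_0\to0$ as $u\to\infty$. Hence $TA_\parallel(0,H)$ has a positive normalized eigenfunction $\psi$ with eigenvalue $1-\delta_\parallel$. It obeys Eq. (14) and

$$\psi''=\mu^2\psi-\kappa_1^2(1-U_\parallel)\psi,\qquad\kappa_1^2=\kappa^2/(1-\delta_\parallel).\tag{17}$$

Theorem 1(b) gives $\kappa_1\to\mu$. So $\psi$ is the ground state in the well $\kappa_1^2U_\parallel$, and Lemma 2 applies to it.

The difference between the ground state energies of the two wells is of the same order as the error in Lemma 2(i). We obtain it from an exact identity. Put

$$\eta=e^{-u/2}H'=\Phi'+\Phi/2,\qquad0\le\eta\le\Phi.$$

Equation (15) can be written as $\Phi''=\mu^2\Phi-(\kappa^2/f_0)e^{-u/2}f(H)$. Applying $\partial_u+1/2$ gives

$$\eta''=\mu^2\eta-\kappa^2(1-U_\parallel)\eta.\tag{18}$$

However, $\eta$ violates the boundary condition:

$$\eta'(0)-\mu\eta(0)=\Phi''(0)-\mu^2\Phi(0)=-\kappa^2[1-U_\perp(H(0))]\,\Phi(0).\tag{19}$$

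Integrating $\psi\eta''-\psi''\eta$ over the half-line, we obtain

$$\frac{\delta_\parallel}{1-\delta_\parallel}\int_0^\infty(1-U_\parallel)\,\psi\,\eta\,du=[1-U_\perp(H(0))]\,\psi(0)\Phi(0).\tag{20}$$

Divide Eq. (20) by $\|\Phi\|$. By Lemma 2(ii), both $\psi$ and $\Phi/\|\Phi\|$ approach $\phi_L$, and $\|U_\parallel\psi\|\to0$. Equation (15) gives $\|\Phi'\|\le k\|\Phi\|$. The integral on the left therefore tends to $1/2$. By Lemma 2(iii), the right-hand side is asymptotic to $2\pi^2/(\mu^2L^3)$. Using Eq. (16), we find

$$\delta_\parallel\simeq\frac{4\pi^2}{\mu^2L^3}\simeq\frac{4\mu}{\pi}\,\varepsilon^{3/2}.\tag{21}$$

For the phase sector, put $\kappa_2^2=\kappa^2/(1-\delta_\perp)\ge\kappa^2$. On the span of the two leading eigenfunctions of $TA_\perp(0,H)$,

$$\langle\phi,(\mu^2-\partial_u^2)\phi\rangle\le\kappa_2^2\int(1-U_\perp)\phi^2du.$$

The second min-max value of $-\partial_u^2+\kappa^2U_\perp$ is thus at most $\kappa_2^2-\mu^2$. Lemma 2(i) gives $\kappa_2^2-\mu^2\ge[4-o(1)]k^2$, that is, $\delta_\perp\ge[3-o(1)]\varepsilon$. Hence $\delta=\delta_\parallel$, and Eqs. (10) and (21) prove Eq. (13).

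### C. The order parameter

Since $H$ increases with $u$, we have $r\ge f(H(0))$. Equations (3) and (6) at $x=1$ give $H(0)\ge Km(1-b)r$. Thus $r\asymp H(0)=\Phi(0)$.

Lemma 2(ii) and $|\Phi'|\le\mu\Phi$ give $\Phi(L)\le CL^{-3/2}\|\Phi\|$. For the opposite bound, integrate $\Phi''\le\kappa^2U_\perp\Phi$ leftward from $L$. The function $y(t)=\Phi(L-t)/(1+t)$ then satisfies

$$y(t)\le\Phi(L)+C\int_0^t(1+t')e^{-ct'}y(t')\,dt'.$$

Gronwall's inequality gives $y\le C\Phi(L)$. Since $\max_{[0,L]}\Phi\ge cL^{-1/2}\|\Phi\|$, we get $\Phi(L)\ge cL^{-3/2}\|\Phi\|$.

Comparison with Lemma 2(iii) yields $\Phi(0)\asymp\Phi(L)=e^{-L/2}$. Equation (16) completes the proof of Theorem 2. ∎

The origin of the exponent is visible in Eq. (18). The oldest nodes, with $u>L$, are synchronized, and the slowest mode shifts the edge of this group. Such a shift solves the linearized steady equation everywhere except at $u=0$. It is restored only through the youngest nodes, where the squared amplitude of the mode is of order $L^{-3}$.

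## VI. Susceptibility of growing networks

Linearizing $H=Tf(H)+h$ in $h$ gives the zero-field susceptibility

$$\chi=\int_0^1f'(H)\,\xi\,dx,\qquad\xi=[1-Tf'(H)]^{-1}1.$$

**Theorem 3.** For the kernel (3),

$$\chi=\frac{4f_0(1-b)^2}{\big(1+2\mu\sqrt{|\varepsilon|}\big)^2}\quad(K<K_c),\qquad\lim_{K\downarrow K_c}\chi=12f_0(1-b)^2.\tag{22}$$

Thus $\chi$ is finite at the transition and jumps by a factor of 3, for all $g$ and $\gamma>3$. At $b=0$, Eq. (22) matches the Ising result of Ref. [11].

To prove it, put $\phi=e^{-u/2}\xi$. Then $\chi=f_0\int(1-U_\parallel)e^{-u/2}\phi\,du$, and

$$-\phi''+(\kappa^2U_\parallel-\mu^2\varepsilon)\phi=-b(1-b)e^{-u/2},\qquad\phi'(0)-\mu\phi(0)=-(1-b).$$

Let $\beta=b(1-b)/(1/4+\mu^2\varepsilon)$. Below $K_c$ we have $U_\parallel=0$, and the decaying solution is

$$\phi=\beta e^{-u/2}+\frac{(1-b)(1-\beta)}{\mu+\lambda}\,e^{-\lambda u},\qquad\lambda=\mu\sqrt{|\varepsilon|}.$$

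Integration gives the first formula.

Above $K_c$, write

$$\phi=\beta e^{-u/2}+B\frac{\eta}{\Phi(0)}+\phi_1,\qquad B=\frac{(1-b)(1-\beta)}{\kappa^2[1-U_\perp(H(0))]}\to4(1-b).$$

By Eqs. (18) and (19), $\phi_1$ obeys Eq. (14) and

$$(-\partial_u^2+\kappa^2U_\parallel-k^2)\phi_1=-\kappa^2\beta U_\parallel e^{-u/2}.$$

The right-hand side has norm $O(e^{-cL})$. The operator on the left is at least $\delta_\parallel(\mu^2-\partial_u^2)\ge cL^{-3}$. Hence $\|\phi_1\|\to0$.

On $[0,L/2]$, Lemma 2(iii) shows that $\eta/\Phi(0)$ is bounded by $C(1+u)$ and tends pointwise to $1/2+\mu+\mu u/2$. The region $u>L/2$ contributes $O(L^{3/2}e^{-L/4})$ by the Cauchy-Schwarz inequality. Dominated convergence gives

$$\chi/f_0\to4b(1-b)+4(1-b)(1+4\mu)=12(1-b)^2.\qquad∎$$

**Table I.** Critical behavior for $\gamma>3$. The uncorrelated entries for $r$ and $\chi$ are from Ref. [8], with $\gamma\ne5$ for $r$.

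| | Uncorrelated | Preferential attachment |
|---|---|---|
| $\tau_0/\tau_r$, $K<K_c$ | $\lvert\varepsilon\rvert$ | $\lvert\varepsilon\rvert$ |
| $\tau_0/\tau_r$, $K>K_c$ | $\min(2,\gamma-3)\,\varepsilon$ | $(4\mu/\pi)\,\varepsilon^{3/2}$ |
| $r$, $K>K_c$ | $\propto\varepsilon^{1/\min(2,\gamma-3)}$ | $\asymp e^{-\pi/(2\mu\sqrt\varepsilon)}$ |
| $\chi$ | $\propto\lvert\varepsilon\rvert^{-1}$ | finite, threefold jump |

## VII. Conclusion

We showed that near the synchronization threshold the relaxation rate of an annealed network factorizes. The frequency distribution sets the time scale $\tau_0$, and the steady state on the network sets the gap $\delta$. Below $K_c$ the rate is the same for all networks to leading order. Above $K_c$, the linear law of uncorrelated networks is, up to a constant factor, the fastest relaxation possible. Preferential attachment gives the exponent $3/2$ and a finite susceptibility (Table I). Finite degree variance therefore does not guarantee mean-field critical dynamics.

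These results concern linear relaxation in the annealed equations (4), with $N\to\infty$ taken before $\varepsilon\to0$. A finite network has $u\le\ln N$, so we expect Eq. (2) to be observable only when $\ln N$ exceeds $\pi/(\mu\sqrt\varepsilon)$. Quenched networks of bounded mean degree are not covered by our proofs.

## Appendix A: The steady state

The argument is the standard one for concave integral equations; compare Ref. [14]. For $K\le K_c$, a nonzero solution would satisfy $\|H\|\le\|f(H)\|/f_0<\|H\|$, which is impossible.

For $K>K_c$, the truncated kernels $\min(W,n)$ have bounded nonnegative leading eigenfunctions $v$, and their norms tend to $\Lambda$. For large $n$ and small $t>0$, we thus have $Tf(tv)\ge tv$. Iterating $H\mapsto Tf(H)$ from $tv$ gives an increasing sequence, bounded by $T1\in L^2$ because $f\le1$. Its limit is a nonzero solution. By connectedness, every nonzero solution is positive almost everywhere.

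Iteration from $T1$ gives the largest solution $H_2$. For any positive solution $H_1$, the symmetry of $T$ gives $\langle f(H_1),H_2\rangle=\langle H_1,f(H_2)\rangle$. Since $H_1\le H_2$ and $f(H)/H$ is strictly decreasing, $H_1=H_2$.

## Appendix B: Proof of Lemma 1

(i) For $\mathrm{Re}\,p>0$, the Cauchy-Schwarz inequality gives

$$|\rho|^2=|p+iH||p-iH|\ge(\mathrm{Re}\,p)^2+|H^2-(\mathrm{Im}\,p)^2|.$$

Adding $\mathrm{Re}\,\rho^2$ shows that $\mathrm{Re}\,\rho\ge\mathrm{Re}\,p$. Since $\mathrm{Im}\,\rho^2=\mathrm{Im}\,p^2$, we also have $|\mathrm{Im}\,\rho|\le|\mathrm{Im}\,p|$, and $\rho$ and $p$ lie in the same quadrant. In particular, $|p|,|\rho|\le|\rho+p|$.

Shift the contour in Eq. (9) to $\mathrm{Im}\,\omega=\sigma$. There the integrand is bounded by $|g|/|s+\rho|$, and $\mathrm{Re}(s+\rho)\ge\mathrm{Re}\,s+\sigma$. This gives analyticity and the bounds. The decay follows by dominated convergence, because $|s+\rho|\to\infty$ at fixed $\omega$ as $|s|+H\to\infty$.

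Reality follows from the symmetry $\omega\mapsto-\omega^*$. The values at $s=0$ follow from $f=H\int g\,d\omega/(\rho+p)$ and its derivative in $H$.

(ii) On the shifted contour $|p|\ge\sigma$, so $\partial_sA(0,H)$ is a smooth function of $H^2$ near zero. Since $\int d\omega/\omega^2=0$ along this contour,

$$\partial_sA(0,0)=-\frac12\int\frac{g(0)-g(\omega)}{\omega^2}\,d\omega=-f_0\tau_0.$$

By Eq. (5), $\partial_sA(0,H)=-\tau_0A(0,H)+O(U)$ for all $H$. Taylor's formula gives the claim.

(iii) We compare $g$ with a flat density, in the spirit of the all-to-all analysis of Ref. [3]. Let $\mathrm{Re}\,s>0$, $\mathrm{Im}\,s\ne0$, and $\nu=\sqrt{\omega^2-H^2}$. Combining $\omega$ with $-\omega$ in Eq. (9) gives

$$A=\int_0^H\frac{g\,w_1\,d\omega}{s+\rho}+\int_H^\infty\frac{g\,w_2\,s\,d\omega}{s^2+\nu^2}.$$

The weights are positive. They are $w_1=2\omega^2/H^2$ and $w_2=2\omega/(\omega+\nu)$ for $A_\parallel$, and $w_1=2\rho^2/H^2$ and $w_2=2\nu/(\omega+\nu)$ for $A_\perp$. Hence $D=\int_0^\infty g\,G\,d\omega$, where

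$$G=\frac{w_1}{|s+\rho|^2}\quad(\omega<H),\qquad G=\frac{w_2(|s|^2-\nu^2)}{|s^2+\nu^2|^2}\quad(\omega>H).$$

The function $G$ changes sign once, from positive to negative, at $\omega_s=\sqrt{H^2+|s|^2}$.

If $g$ is replaced by 1, the integrand in Eq. (9) is analytic in the upper half-plane and equals $1/(2p)+O(p^{-2})$ at infinity. Its symmetric integral is $\pi/2$, which is real. Therefore $\int_0^\infty G\,d\omega=0$, and

$$D=\int_0^\infty[g(\omega)-g(\omega_s)]\,G\,d\omega>0.$$

When $s$ approaches the real or imaginary axis, the integrand converges almost everywhere to a positive function. Fatou's lemma and the continuity of $D$ extend the strict inequality to all $\mathrm{Re}\,s\ge0$. ∎

## Appendix C: Proof of Lemma 2

The trial function $\phi_L$ has energy $\pi^2/L^2+O(L^{-3})$. For lower bounds, replace $V$ by $c1_{u\ge L}$. The eigenvalues $\lambda^2<c$ of this square well solve

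$$\lambda L+\arctan\frac\lambda\mu+\arctan\frac{\lambda}{\sqrt{c-\lambda^2}}=n\pi.$$

For $n=1,2$ they equal $n^2\pi^2/L^2+O(L^{-3})$. This proves (i).

The energy of $\phi_L$ exceeds the ground state energy by $O(L^{-3})$, while the spectral gap is at least $cL^{-2}$. The spectral theorem gives $\|\phi-\phi_L\|^2=O(1/L)$. Part (i) also holds for the potential $V/2$, so

$$\lambda^2\ge\pi^2/L^2-O(L^{-3})+\tfrac12\int V\phi^2du.$$

This proves (ii).

Finally,

$$\phi(u)=\phi(0)\Big[\cos\lambda u+\frac\mu\lambda\sin\lambda u\Big]+\int_0^u\frac{\sin\lambda(u-u')}{\lambda}\,V\phi\,du'.$$

On $[0,L/2]$ the potential is exponentially small in $L$, so iteration gives the expansion in (iii) and its derivative. By (ii), $\int_0^{L/2}\phi^2du\to1/2$. Therefore $\phi(0)^2\mu^2L/(4\lambda^2)\to1/2$, which is the last claim. ∎
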